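\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}

\title[Geodesic growth in virtually abelian groups: a short proof]{Geodesic growth in virtually abelian groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Bishop's theorem that, for any finite weighted monoid generating set, a virtually abelian group has either polynomial geodesic growth with a rational series, or exponential geodesic growth with a holonomic series.
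The same argument recovers Bishop's theorem that the geodesics form a blind multicounter language.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The usual growth function of a group counts its elements by length, while the geodesic growth function counts the shortest words that represent them.
Bridson \textit{et al.}~\cite{bridson} asked which groups have polynomial geodesic growth, and whether geodesic growth can lie strictly between polynomial and exponential.

Bishop~\cite{bishop} excluded intermediate geodesic growth for virtually abelian groups.
Moreover, Bishop showed that their geodesic growth series are holonomic, that these series are rational when the growth is polynomial, and that the geodesics are accepted by a blind multicounter automaton.
The proof shuffles words into the patterned form of Benson~\cite{benson}, encodes the runs of the shuffling algorithm, and describes the geodesics using closure properties of polyhedral sets.
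Holonomicity then comes from a theorem of Massazza~\cite{massazza} on constrained languages, and the dichotomy and rationality come from the P\'olya--Carlson theorem~\cite{carlson}.
In this paper we prove all of these statements without any of these tools.
We quote only Dickson's lemma and textbook facts about holonomic series in one variable.

We read words as paths in the Schreier graph of a finite-index subgroup $\Z^n$, where each path splits into a short path and some simple cycles.
This has two consequences.
First, if a geodesic leaves a vertex many times along each of two edges, then its cycles can be reordered into exponentially many geodesics; and if this never happens, then the geodesics can be counted directly.
Second, the length function on each coset is the minimum of finitely many translated word lengths on $\Z^n$.
We arrange for each of these to be defined on the whole of $\Z^n$.
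Being a geodesic is then a conjunction of inequalities, each of which can be checked against a normal form in $\Z^n$, and so no theory of polyhedral or semilinear sets is required.

Several ingredients come from earlier work.
The splitting of paths goes back to the proof of Parikh's theorem~\cite{parikh}.
Nakamura \textit{et al.}~\cite{nsmn,nakamura} combined it with inclusion--exclusion and Hilbert series to show that periodic graphs have rational growth series; see also Kopczy\'nski~\cite{kopczynski}.
Our use of Dickson's lemma follows Nathanson and Ruzsa~\cite{nathanson}, and is close to the treatment of abelian groups by Neumann and Shapiro~\cite{neumann}.
The proof of Lemma~\ref{lem:constant-term} is the dimension count of Lipshitz~\cite{lipshitz}.
Diagonals of rational series were applied to Parikh automata by Bostan \textit{et al.}~\cite{bostan}, and to cogrowth by Bishop~\cite{cogrowth}.
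There are also two later approaches to the dichotomy alone.
Bodart~\cite{bodart} obtained it for virtually $2$-step nilpotent groups, from a polytope built out of the simple cycles of the Schreier graph, and showed that it fails in step $3$.
Baumann \textit{et al.}~\cite{baumann} obtained it for all blind multicounter languages.
As in Bodart's criterion, our exponential growth comes from two cycles through a common vertex.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:holonomic} proves the facts that we need about power series.
In Section~\ref{sec:paths} we split paths into cycles and derive a test for geodesics.
The theorem on geodesic growth is proved in Section~\ref{sec:growth}, and the theorem on the language of geodesics in Section~\ref{sec:language}.

\section{Notation}\label{sec:notation}

We write $\N=\{0,1,2,\ldots\}$ and $\N_+=\N\setminus\{0\}$.
Throughout, $S$ is a finite nonempty set that generates a group $G$ as a monoid, and $\omega\colon S\to\N_+$ assigns a weight to each generator.
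A word $\sigma\in S^*$ represents an element $\overline{\sigma}\in G$, and its weight $\omega(\sigma)$ is the sum of the weights of its letters.
The least weight of a word representing $g\in G$ is denoted $\ell_\omega(g)$, and $\sigma$ is a \emph{geodesic} if $\omega(\sigma)=\ell_\omega(\overline{\sigma})$.
Every factor of a geodesic is a geodesic.

Let $\gamma_S(k)$ be the number of geodesics of weight at most $k$.
The \emph{geodesic growth series} is $\sum_{k\geqslant 0}\gamma_S(k)z^k$.
The geodesic growth is \emph{polynomial} if $\gamma_S(k)=O(k^c)$ for some $c$, and \emph{exponential} if there is an $\alpha>1$ with $\gamma_S(k)\geqslant\alpha^k$ for all large $k$.
After decreasing $\alpha$, the latter bound holds whenever $\gamma_S(k)>1$, and hence for all $k$ in the unweighted case.
It cannot be required for all $k$ in general, since $\gamma_S(1)=1$ when every weight exceeds $1$.

We order $\N^m$ componentwise, and use the following classical fact.

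\begin{lemma}[Dickson~\cite{dickson}]\label{lem:dickson}
Every subset of $\N^m$ has only finitely many minimal elements.
\end{lemma}

\section{Holonomic Power Series}\label{sec:holonomic}

In this section we give one criterion for a series to be holonomic, and one for a holonomic series to be rational.
A series in $\Q[[z]]$ is \emph{holonomic} if it is annihilated by a nonzero linear differential operator with coefficients in $\Q[z]$.

\begin{lemma}[{see \cite[Section~6.4]{stanley}}]\label{lem:standard}
Rational power series are holonomic, as are sums and products of holonomic series.
A series $\sum_k a_kz^k\in\Q[[z]]$ is holonomic if and only if there are integer polynomials $q_0,\ldots,q_J$, not all zero, such that
\begin{equation}\label{eq:recurrence}
	q_0(k)a_k+q_1(k)a_{k-1}+\cdots+q_J(k)a_{k-J}=0
\end{equation}
for all large $k$.
\end{lemma}

\subsection{Constant terms}

For variables $\x=(x_1,\ldots,x_m)$ and $v\in\Z^m$, let $\x^v=x_1^{v_1}\cdots x_m^{v_m}$.
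We work in the integral domain $\Q[\x^{\pm1}][[z]]$ of power series in $z$ whose coefficients are Laurent polynomials in $\x$.
We call such a series \emph{rational} if it equals $A/B$ for some $A,B\in\Q[\x^{\pm1}][z]$ with $B\equiv1\pmod z$.

\begin{lemma}[Lipshitz~\cite{lipshitz}]\label{lem:constant-term}
If $F\in\Q[\x^{\pm1}][[z]]$ is rational, then the coefficient of $\x^{\mathbf 0}$ in $F$ is a holonomic series in $z$.
\end{lemma}

\begin{proof}
After dividing $F$ by $x_1\cdots x_m$, we may consider instead the coefficient $f(z)$ of $\x^{-\mathbf 1}$, where $\mathbf 1=(1,\ldots,1)$.
Write $F$ as a quotient $A/B$ of polynomials in $\Q[\x,z]$, each of degree at most $D$ in $\x$.
By the quotient rule, each derivative $\partial_\x^\beta\partial_z^jF$ of total order $|\beta|+j\leqslant N$ has the form $C/B^{N+1}$, where $C\in\Q[\x,z]$ has degree at most $(N+1)D$ in $\x$.
These quotients span a space of dimension $O(N^m)$ over $\Q(z)$, whereas there are $\binom{N+m+1}{m+1}$ pairs $(\beta,j)$.
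For large $N$ we therefore obtain a relation
\[
	\sum_\beta \partial_\x^\beta L_\beta F=0,
\]
where the $L_\beta$ are differential operators in $z$ with coefficients in $\Q[z]$, not all zero.

Choose $\beta$ with $L_\beta\neq0$ and $|\beta|$ minimal, and extract the coefficient of $\x^{-\beta-\mathbf 1}$.
Any other $\beta'$ with $L_{\beta'}\neq0$ has $\beta'_i>\beta_i$ for some $i$.
Its term contributes nothing, since the exponent $-\beta_i-1$ of $x_i$ could arise only from $x_i^{\beta'_i-\beta_i-1}$, whose $\beta_i'$-th derivative is zero.
The term for $\beta$ contributes $\pm\beta_1!\cdots\beta_m!\,L_\beta f$.
Hence $L_\beta f=0$.
\end{proof}

\begin{corollary}\label{cor:pairing}
Suppose that the series $F_i(\x,z)=\sum_{v,k}a_i(v,k)\,\x^vz^k$ in $\Q[\x^{\pm1}][[z]]$ are rational for $i=0,1,\ldots,r$.
Then $\sum_kc_kz^k$ is holonomic, where
\[
	c_k=\sum_{v\in\Z^m}a_0(v,k)\,a_1(v,k)\cdots a_r(v,k).
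\]
\end{corollary}

\begin{proof}
Take new $m$-tuples of variables $\x_1,\ldots,\x_r$ and new variables $y_1,\ldots,y_r$.
Multiplying and inverting tuples componentwise, form the rational series
\[
	F_0\big((\x_1\cdots\x_r)^{-1},\,(y_1\cdots y_r)^{-1}z\big)\prod_{i=1}^rF_i(\x_i,y_iz).
\]
A product of one term from each factor is free of the new variables exactly when all of these terms have the same index $(v,k)$.
Thus $\sum_kc_kz^{(r+1)k}$ is holonomic by Lemma~\ref{lem:constant-term}.
Take a recurrence (\ref{eq:recurrence}) for this series, and an index $j$ with $q_j\neq0$.
Restricting it to $k\equiv j\pmod{r+1}$ gives a nontrivial recurrence for the sequence $(c_k)$.
\end{proof}

\subsection{Rational power series}

The next lemma is usually deduced from the P\'olya--Carlson theorem, but it has a direct proof.

\begin{lemma}\label{lem:rational}
If $f(z)=\sum_ka_kz^k$ is holonomic, with $a_k\in\Z$ and $a_k=O(k^c)$ for some integer $c\geqslant-1$, then $f$ is rational.
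\end{lemma}

\begin{proof}
We use induction on $c$.
If $c=-1$, then the integers $a_k$ tend to zero, so $f$ is a polynomial.
Otherwise take a recurrence (\ref{eq:recurrence}), let $r$ be the largest degree of the $q_j$, and let $\lambda_j$ be the coefficient of $k^r$ in $q_j$.
Dividing the recurrence by $k^r$ gives
\[
	\lambda_0a_k+\lambda_1a_{k-1}+\cdots+\lambda_Ja_{k-J}=O(k^{c-1}).
\]
The left side is the coefficient of $z^k$ in $\lambda(z)f(z)$, where $\lambda(z)=\sum_j\lambda_jz^j$ is a nonzero integer polynomial.
This product is holonomic with integer coefficients, so it is rational by induction.
Hence $f$ is rational.
\end{proof}

\section{Paths in Virtually Abelian Groups}\label{sec:paths}

From now on $G$ is virtually abelian.
Fix a subgroup $\Z^n$ of finite index $d$ in $G$, and a set $T$ of right coset representatives with $1\in T$.
Each element of $G$ is then uniquely of the form $v\cdot t$ with $v\in\Z^n$ and $t\in T$.

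\begin{definition}\label{def:graph}
The \emph{Schreier graph} $\Gamma$ has vertex set $T$, and one edge $e$ leaving $t$ for each $t\in T$ and $s\in S$.
If $t\overline{s}=v\cdot t'$, then $e$ ends at $t'$, and has \emph{label} $s$, \emph{weight} $\omega(e)=\omega(s)$ and \emph{displacement} $\psi(e)=v\in\Z^n$.
\end{definition}

Paths may repeat vertices and edges, and we extend $\omega$ and $\psi$ to paths by summing over their edges.
We identify each word $\sigma$ with the path from $1$ that it labels.
If this path ends at $t$, then $\overline{\sigma}=\psi(\sigma)\cdot t$ by induction on its length.
Since $\Z^n$ is abelian, \emph{whether a path from $1$ to $t$ is a geodesic depends only on how many times it uses each edge}.

A \emph{simple cycle} is a nonempty closed path that leaves each vertex at most once; it has at most $d$ edges.
A closed path that starts at a vertex of a path $p$ can be \emph{spliced} into $p$ at a visit to that vertex.
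Let $P_t$ be the finite set of paths from $1$ to $t$ with fewer than $d^2$ edges.

\begin{lemma}\label{lem:split}
Let $\sigma$ be a path from $1$ to $t$.
Then the edges of $\sigma$, counted with multiplicity, can be partitioned into some simple cycles and a path $p\in P_t$ that visits the same vertices as $\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma$ visit $t_0,t_1,\ldots,t_k$ in this order.
If $k<d^2$, take $p=\sigma$.
Otherwise, call an index $i\geqslant1$ \emph{new} if $t_i\notin\{t_0,\ldots,t_{i-1}\}$.
At most $d-1$ indices are new, so for some $a$ with $0\leqslant a<d$ none of $ad+1,\ldots,ad+d$ is new.
Two of the $d+1$ vertices $t_{ad},\ldots,t_{ad+d}$ coincide, and a closest such pair bounds a simple cycle.
Deleting this cycle removes no new index, so it does not change the set of visited vertices.
The lemma follows by induction on $k$.
\end{proof}

\subsection{Geodesic paths}

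We now compute the least weight that can be achieved by splicing cycles into a given short path.
Since $S$ generates $G$ as a monoid, we may fix $2n$ closed paths at $1$ whose displacements are the standard basis vectors of $\Z^n$ and their negatives.

\begin{definition}\label{def:lp}
Let $p\in P_t$.
Let $c_1,\ldots,c_m$ be a list of these $2n$ closed paths together with all simple cycles that start at a vertex of $p$.
For $u\in\N^m$, put
\[
	\Psi_p(u)=\psi(p)+\sum_{j=1}^mu_j\psi(c_j)
	\quad\text{and}\quad
	\Omega_p(u)=\omega(p)+\sum_{j=1}^mu_j\omega(c_j).
\]
For $v\in\Z^n$, let $\ell_p(v)=\min\{\Omega_p(u)\mid\Psi_p(u)=v\}$.
\end{definition}

The $2n$ extra paths make $\Psi_p$ surjective, so $\ell_p$ is defined on all of $\Z^n$.

\begin{lemma}\label{lem:test}
A path $\sigma$ from $1$ to $t$ is a geodesic if and only if $\omega(\sigma)\leqslant\ell_p(\psi(\sigma))$ for every $p\in P_t$.
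\end{lemma}

\begin{proof}
It suffices to show that $\ell_\omega(v\cdot t)=\min_{p\in P_t}\ell_p(v)$ for each $v\in\Z^n$.
Splicing $u_j$ copies of each $c_j$ into $p$ gives a word of weight $\Omega_p(u)$ that represents $\Psi_p(u)\cdot t$.
Thus $\ell_\omega(v\cdot t)\leqslant\ell_p(v)$ for every $p\in P_t$.
Conversely, Lemma~\ref{lem:split} applied to a geodesic for $v\cdot t$ gives $p\in P_t$ and $u$ with $\Psi_p(u)=v$ and $\Omega_p(u)=\ell_\omega(v\cdot t)$.
\end{proof}

\begin{lemma}\label{lem:graph}
For each $p\in P_t$, the set $\Lambda_p=\{(v,\ell_p(v))\mid v\in\Z^n\}$ is a finite disjoint union of pieces of the form
\[
	\{a+i_1b_1+\cdots+i_qb_q\mid i_1,\ldots,i_q\in\N\},
\]
where $a\in\Z^n\times\N$ and $b_1,\ldots,b_q\in\Z^n\times\N_+$, and where distinct tuples $(i_1,\ldots,i_q)$ give distinct elements.
\end{lemma}

\begin{proof}
Order $\N^m$ by the value of $\Omega_p$, breaking ties lexicographically.
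This is a well-ordering $\prec$ that is preserved by adding a fixed vector.
Call $u$ \emph{reduced} if it is the $\prec$-least vector in its fibre of $\Psi_p$.
Then $(\Psi_p,\Omega_p)$ maps the reduced vectors bijectively onto $\Lambda_p$.

If $u'\prec u$ lie in the same fibre, then so do $u'+w\prec u+w$ for every $w\in\N^m$.
Thus the non-reduced vectors are closed upwards in the componentwise order.
By Lemma~\ref{lem:dickson}, some $K\in\N$ bounds all entries of the componentwise minimal non-reduced vectors.
Hence whether $u$ is reduced depends only on its truncation $(\min(u_j,K))_{j}$.
There are finitely many truncations, and the vectors with truncation $w$ are obtained from $w$ by freely increasing those entries that equal $K$.
The images of these classes, for reduced $w$, are the required pieces.
\end{proof}

\section{Geodesic Growth}\label{sec:growth}

In this section we prove the dichotomy from Lemma~\ref{lem:split}, and holonomicity from Lemmas~\ref{lem:test} and~\ref{lem:graph}.
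The two arguments are independent, and together with Lemma~\ref{lem:rational} they give Theorem~\ref{thm:growth}.

\begin{proposition}\label{prop:dichotomy}
Let $\mu=d\cdot\max_{s\in S}\omega(s)$.
Either $\gamma_S(\mu N)\geqslant2^N$ for every $N\in\N_+$, and the geodesic growth is exponential, or the geodesic growth is polynomial.
\end{proposition}

\begin{proof}
In the first case $\gamma_S(k)\geqslant2^{\lfloor k/\mu\rfloor}$, which is an exponential bound.
So suppose that $\gamma_S(\mu N)<2^N$ for some $N$.

We claim that no geodesic $\sigma$ uses two distinct edges $e,e'$ out of the same vertex at least $d^2+N$ times each.
Suppose otherwise, and split $\sigma$ into a path $p$ and simple cycles by Lemma~\ref{lem:split}.
Since $p$ has fewer than $d^2$ edges, there are $N$ cycles $c_1,\ldots,c_N$ in this partition that contain $e$, and $N$ cycles $c'_1,\ldots,c'_N$ that contain $e'$.
No simple cycle contains both edges.
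Rotate these cycles so that they begin with $e$ and $e'$, respectively.
For any choice of $a_i\in\{c_i,c_i'\}$, splice all the unchosen cycles of the partition into $p$, and then splice in the closed path $a_1a_2\cdots a_N$.
The result uses each edge as often as $\sigma$ does, so it is a geodesic.
The label of $a_1a_2\cdots a_N$ is a factor of it, and is thus a geodesic of weight at most $\mu N$.
As $e$ and $e'$ have different labels, the $2^N$ choices give distinct words.
This contradicts $\gamma_S(\mu N)<2^N$ and proves the claim.

Given a geodesic $\sigma$, choose at each vertex an outgoing edge that $\sigma$ uses most often.
By the claim, at most $M=d|S|(d^2+N)$ steps of $\sigma$ use other edges.
We can recover $\sigma$ from its number of letters, the $d$ chosen edges, and the positions and labels of these exceptional steps.
A word of weight at most $k$ has at most $k$ letters, so
\[
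	\gamma_S(k)\leqslant(k+1)\,|S|^d\,(k|S|+1)^M.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:holonomic}
The geodesic growth series is holonomic.
\end{proposition}

\begin{proof}
Let $\x=(x_1,\ldots,x_n)$, and write $X^{(v,k)}=\x^vz^k$.
Let $w_t(v,k)$ be the number of paths from $1$ to $t$ with displacement $v$ and weight $k$.
Let $E$ be the $T\times T$ matrix whose $(t,t')$ entry is the sum of $\x^{\psi(e)}z^{\omega(e)}$ over the edges $e$ from $t$ to $t'$.
Then $\sum_{v,k}w_t(v,k)\x^vz^k$ is the $(1,t)$ entry of $(I-E)^{-1}$, and is rational since $\det(I-E)\equiv1\pmod z$.

For $p\in P_t$, let $\chi_p(v,k)$ be $1$ if $k>\ell_p(v)$, and $0$ otherwise.
Summing over the pieces of $\Lambda_p$ in Lemma~\ref{lem:graph}, we find that
\[
	\sum_{v,k}\chi_p(v,k)\,\x^vz^k
	=\frac{z}{1-z}\sum_{\text{pieces}}\frac{X^a}{(1-X^{b_1})\cdots(1-X^{b_q})}
\]
is also a rational series in $\Q[\x^{\pm1}][[z]]$.

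By Lemma~\ref{lem:test}, the number of geodesics of weight exactly $k$ is
\[
	g_k=\sum_{t\in T}\ \sum_{v\in\Z^n}w_t(v,k)\prod_{p\in P_t}\big(1-\chi_p(v,k)\big).
\]
Expanding the products writes $\sum_kg_kz^k$ as a finite signed sum of series of the kind in Corollary~\ref{cor:pairing}.
It is therefore holonomic, and so is the geodesic growth series $(1-z)^{-1}\sum_kg_kz^k$.
\end{proof}

We now have the first of the two theorems, which is \cite[Theorem~6.5]{bishop}.

\begin{theorem}\label{thm:growth}
For every virtually abelian group and every finite weighted monoid generating set, one of the following holds: the geodesic growth is polynomial and its series is rational; or the geodesic growth is exponential and its series is holonomic.
\end{theorem}

\begin{proof}
The series is holonomic by Proposition~\ref{prop:holonomic}, and the growth is polynomial or exponential by Proposition~\ref{prop:dichotomy}.
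In the polynomial case the series is rational by Lemma~\ref{lem:rational}.
\end{proof}

\section{Language of Geodesics}\label{sec:language}

In this section we carry out the test of Lemma~\ref{lem:test} on a machine, and so recover \cite[Theorem~7.2]{bishop}.

A \emph{blind multicounter automaton}~\cite{greibach} is a nondeterministic finite automaton with finitely many integer counters, all initially zero.
Each transition reads one letter or the empty word $\varepsilon$, and adds a fixed vector to the counters without inspecting them.
A word is accepted if some run reads all of it and ends in a final state with every counter zero.
The languages accepted in this way are called \emph{blind multicounter}.
The definition in \cite{bishop} also allows an end-of-input symbol, which we do not need.

\begin{theorem}\label{thm:language}
For every virtually abelian group and every finite weighted monoid generating set, the geodesics form a blind multicounter language.
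\end{theorem}

\begin{proof}
The machine begins by guessing a vertex $t\in T$.
It then uses one block of $n+1$ counters for each $p\in P_t$.
While reading a word $\sigma$ it follows the path of $\sigma$ in $\Gamma$, and at each edge $e$ it adds $(\psi(e),\omega(e))$ to every block.
From the vertex $t$ it may pass to a second phase, which has only $\varepsilon$-transitions.
In any accepting run, therefore, $\sigma$ ends at $t$ and every block holds $(\psi(\sigma),\omega(\sigma))$ at the start of this phase.

The second phase treats the blocks in turn and then enters a final state.
For the block of $p$, the machine chooses a piece of $\Lambda_p$ as in Lemma~\ref{lem:graph} and subtracts $a$.
It then uses loops to subtract each of $b_1,\ldots,b_q$, and to add $(\mathbf 0,1)$, any number of times.
The block can be brought to zero exactly when $(\psi(\sigma),\omega(\sigma)+j)\in\Lambda_p$ for some $j\in\N$.
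Since $\ell_p$ is defined everywhere, this happens exactly when $\omega(\sigma)\leqslant\ell_p(\psi(\sigma))$.
By Lemma~\ref{lem:test}, the machine accepts precisely the geodesics.
\end{proof}

\end{document}
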